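\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremCp}{Theorem C${}'$}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}

\begin{document}
\title{Horospherical varieties and group compactifications\\
with positive second Chern character}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper concerns the Picard number of a complex projective manifold $X$
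whose second Chern character $\ch_2(X)=\frac12(c_1^2-2c_2)$ is
\textbf{positive}, meaning that it has positive degree on every irreducible
surface in $X$. Fano manifolds with this property are called
\textbf{$2$-Fano}. They were introduced by de Jong and Starr~\cite{dJS}. Every
known example has Picard number one, and it is an open question whether this
must be so (see~\cite{AC13}).

We answer the question for two families of varieties with an action of a
reductive group: horospherical varieties, and equivariant compactifications of
semisimple groups. In both families we determine exactly which members are
$2$-Fano. The question for arbitrary $X$ is not settled here.

A normal variety with an action of a connected reductive group $G$ is
\textbf{horospherical} if it has an open orbit whose stabilizers contain
maximal unipotent subgroups of $G$. The open orbit is then a torus bundle over
a flag variety. Toric varieties and flag varieties are the two extreme cases.

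\begin{theoremA}[Picard number]
A smooth projective horospherical variety of dimension at least two with
positive second Chern character has Picard number one.
\end{theoremA}

We do not assume that the variety is Fano. Araujo and Castravet~\cite{AC23}
classified the $2$-Fano horospherical varieties of Picard number one, so
theorem~A completes the classification. We write $\IG(p,n)$ for the variety of
$p$-planes in $\C^n$ which are isotropic for a skew form of maximal rank.

\begin{theoremB}[Classification]
The smooth projective horospherical varieties of dimension at least two with
positive second Chern character are:
\begin{enumerate}
\item the $2$-Fano rational homogeneous spaces of Picard number one, listed
in~\cite{A22};
\item the general hyperplane section of the ten-dimensional spinor variety;
\item the odd symplectic Grassmannians $\IG(2k+1,6k+1)$, for $k\ge1$.
\end{enumerate}
The only toric varieties among them are projective spaces.
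\end{theoremB}

A \textbf{compactification} of a connected reductive group $G$ will mean a
smooth projective variety containing $G$ as a dense open subset, to which the
action of $G\times G$ by left and right multiplication extends.

\begin{theoremC}[Group compactifications]
Let $X$ be a compactification of $G$, and let $B_1,\dots,B_b$ be the prime
divisors in $X\setminus G$. Then
\[
\ch_2(X)=\tfrac12\,(B_1^2+\dots+B_b^2)\quad\text{in } H^4(X;\Q).
\]
If $G$ is semisimple and nontrivial, then $\ch_2(X)$ is positive if and only
if $X$ has Picard number one, and in that case $X$ is $2$-Fano.
\end{theoremC}

The compactifications of Picard number one are contained in Ruzzi's
classification~\cite{Ru}. One of them is the double Cayley
Grassmannian~\cite{Ma}, a $14$-dimensional compactification of $G_2$, which is
therefore $2$-Fano.

Each proof produces a nonzero effective $2$-cycle on which $\ch_2$ is not
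positive. For a horospherical variety we fibre an open subset by projective
varieties $F$ of Picard number one, and we move torus-invariant curves of $F$
along a curve in the base. An individual surface obtained in this way can have
either sign. We control a sum of them, taken over the edges of a simplex or
over a Weyl group, or else we compare two of them lying in opposite closed
orbits.

The paper is arranged as follows. Section~\ref{sec:main} proves the
inequalities on ruled surfaces and on fans which control the degenerate
fibres. Section~\ref{sec:fib} constructs the fibration and describes its
fibre. Theorems~A and~B are proved in section~\ref{sec:pic}, and theorem~C in
section~\ref{sec:grp}. Section~\ref{sec:gen} treats regular compactifications
of groups with a centre. Section~\ref{sec:ex} gives horospherical Fano
manifolds of Picard number two on which $\ch_2$ is nef, and is positive on
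every surface outside one closed orbit.

\subsection*{Relation to other results}

The toric case of theorem~A is the conjecture that projective spaces are the
only toric $2$-Fano manifolds. Sano, Sato and Suyama~\cite{SSS} verified it in
dimensions at most eight. Araujo et al.~\cite{A23} proposed to attack it
through Batyrev's relations $v_0+\dots+v_m=0$ among the rays of the
fan~\cite{Ba}, whose geometric meaning is explained in~\cite{CFH}. They proved
the conjecture for certain values of $m$, including $m=1$. We use the same
relations, and proposition~\ref{pr:toric} extends their result for $m=1$ to
every $m$.

We rely on two classifications in Picard number one: Pasquier's list of smooth
horospherical varieties~\cite{Pa09}, and the determination of its $2$-Fano
members in~\cite{AC23}. Both are recalled in section~\ref{sec:fib}. The proof
of theorem~C uses Timashev's description of the local structure of a
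compactification~\cite{Ti}.

\subsection*{Notation}

The following conventions hold throughout.
\begin{description}
\item[$\ch_2(X)$] is the second Chern character of the tangent bundle $T_X$,
and $\rho(X)$ is the Picard number;
\item[$G\supset T$] is a connected reductive complex group and a maximal
torus, with a fixed choice of simple roots;
\item[$U$] is the maximal unipotent subgroup defined by the positive roots;
\item[$\Sigma$] is the fan of a smooth projective toric variety $X_\Sigma$, in
a lattice $N$. We identify each ray with its primitive generator, and elements
of $N$ with one-parameter subgroups.
\end{description}

\section{The main inequalities}\label{sec:main}

\begin{proposition}\label{pr:ruled}
Let $S\to\PP^1$ be a morphism from a smooth projective surface, with general
fibre $f\cong\PP^1$.
\begin{enumerate}
\item If a vector bundle $E$ on $S$ is trivial on the general fibre, then
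$\int_S\ch_2(E)\le0$.
\item If $D$ is a divisor with $D\cdot f=1$, and $\gamma,\gamma'$ are distinct
sections, then
\[
D^2\le D\cdot\gamma+D\cdot\gamma'.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The surface $S$ is obtained from a $\PP^1$-bundle by a sequence of blow-ups.
Let $E_i$ be the total transforms of the exceptional curves. A divisor of
degree zero on $f$ is numerically of the form $cf-\sum n_iE_i$, with integer
coefficients. The product of two such divisors is $-\sum n_in_i'$.

\noindent\textit{1.} Choose a complete flag of trivial subbundles of $E$ on
the generic fibre, and extend it to a filtration by saturated subsheaves. The
quotients have the form $L\otimes I_Z$, where $Z$ is a finite subscheme and
$L\cdot f=0$. Each contributes $\frac12L^2-\operatorname{length}Z\le0$.

\noindent\textit{2.} Let $n_i,\epsilon_i,\epsilon_i'$ be the coefficients of
$-E_i$ in $D,\gamma,\gamma'$. The image of a section is smooth at every stage
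of the sequence, so $\epsilon_i,\epsilon_i'\in\{0,1\}$. Two integers which
differ by at most one have nonnegative product. Hence
\[
(D-\gamma)\cdot(D-\gamma')=-\sum(n_i-\epsilon_i)(n_i-\epsilon_i')\le0,
\]
and the result follows because $\gamma\cdot\gamma'\ge0$.
\end{proof}

\begin{definition}
A \textbf{centred collection} in $\Sigma$ is a set of rays $v_0,\dots,v_m$,
with $m\ge1$ and $v_0+\dots+v_m=0$, such that for every $k$ the rays $v_j$,
$j\ne k$, generate a cone $\sigma_k$ of $\Sigma$. We write $N'\subset N$ for
the sublattice which they span.
\end{definition}

Batyrev proved that the fan of every smooth projective toric variety of
positive dimension has a centred collection~\cite[proposition 3.2]{Ba}.

The cones containing $\sigma_k$ project to a complete fan in $N/N'$. So every
$\lambda\in N$ has a unique expression
\begin{equation}\label{eq:w}
\lambda=u_k+\sum_{j\ne k}w_{kj}(\lambda)\,v_j,
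\end{equation}
where $u_k$ is in the relative interior of a cone $\tau_k\in\Sigma$ with
$\tau_k\cap\sigma_k=0$ and $\tau_k+\sigma_k\in\Sigma$.

\begin{lemma}\label{le:fan}
For $k\ne l$ we have $w_{kl}(\lambda)+w_{lk}(\lambda)\le0$.
\end{lemma}

\begin{proof}
Otherwise choose a real number $c$ with $-w_{kl}<c<w_{lk}$. For large $R$ put
$\xi=\lambda+cv_l+R\sum_{j\ne k,l}v_j$. Since $\sum v_j=0$,
\begin{align*}
\xi&=u_k+(w_{kl}+c)v_l+\sum_{j\ne k,l}(w_{kj}+R)v_j\\
   &=u_l+(w_{lk}-c)v_k+\sum_{j\ne k,l}(w_{lj}+R-c)v_j .
\end{align*}
Thus $\xi$ lies in the relative interiors of both $\tau_k+\sigma_k$ and
$\tau_l+\sigma_l$. These cones then coincide and contain all the $v_j$, which
is impossible for a strictly convex cone.
\end{proof}

We will convert weights into degrees by the following standard rule. If $\C^*$
acts on $\PP^1$ in the usual way, and on a line bundle with weights $a$ at $0$
and $a'$ at $\infty$, then the line bundle has degree $a-a'$.

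The cones $\sigma_k$ define an open subset $\PP^m\times(\C^*)^s$ of
$X_\Sigma$, where $s$ is the rank of $N/N'$.

\begin{proposition}\label{pr:toric}
Suppose that $\Sigma$ has a centred collection with $s\ge1$. Suppose also that
$X_\Sigma$ is embedded in a projective manifold $X$, and that its normal
bundle is trivial on each $\PP^m\times\{t\}$. Then $\ch_2(X)$ is not positive.
\end{proposition}

\begin{proof}
Let $\lambda$ be a one-dimensional subtorus of $(\C^*)^s$. Let $p_k\in\PP^m$
be the fixed point corresponding to $\sigma_k$, and let $\ell_{kl}$ be the
line through $p_k$ and $p_l$. The inclusion
$\ell_{kl}\times\lambda(\C^*)\to X_\Sigma$ extends to a morphism from a smooth
projective surface $S_{kl}$ ruled over $\PP^1$. The closures $\gamma_k$ and
$\gamma_l$ of $p_k\times\lambda(\C^*)$ and $p_l\times\lambda(\C^*)$ give two
sections.

Let $D_j$ be the toric divisor of $v_j$. The curve $\gamma_k$ lies in $D_j$
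for all $j\ne k$, so it misses $D_k$. By~\eqref{eq:w}, for $j\ne k$ the
weights of $\lambda$ on the normal bundle of $D_j$ at the two ends of
$\gamma_k$ are $w_{kj}(\lambda)$ and $-w_{kj}(-\lambda)$. Hence
$D_j\cdot\gamma_k=w_{kj}(\lambda)+w_{kj}(-\lambda)$. Setting
$D=D_0+\dots+D_m$, lemma~\ref{le:fan} gives
\[
\sum_k D\cdot\gamma_k\le0 .
\]

The class $2\ch_2(X_\Sigma)$ is the sum of the squares of all the toric
divisors. The $D_j$ have degree one on the general fibre of $S_{kl}$, and the
other toric divisors have degree zero. The normal bundle of $X_\Sigma$ is
trivial on that fibre. Both parts of proposition~\ref{pr:ruled} therefore
apply, and give
\[
2\int_{S_{kl}}\ch_2(X)\le D\cdot\gamma_k+D\cdot\gamma_l .
\]
The sum of the right hand sides over all pairs $k<l$ is
$m\sum_kD\cdot\gamma_k\le0$.
\end{proof}

\section{A fibration of a horospherical variety}\label{sec:fib}

In this section and the next, $X$ is a smooth projective horospherical
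$G$-variety of positive dimension.

\subsection{Some facts about horospherical varieties}

Choose a point $x$ of the open orbit whose stabilizer $H$ contains $U$. The
normalizer $P$ of $H$ is parabolic, and $A=P/H$ is a torus, whose dimension is
the \textbf{rank} of $X$. The action $a\cdot gH=gaH$ of $A$ extends to $X$ and
commutes with $G$. Let $N$ be the lattice of one-parameter subgroups of $A$.
The \textbf{colours} are the simple roots which are not roots of the Levi
subgroup of $P$.

The variety $X$ is described by a coloured fan in $N$. We use the following
consequences of smoothness and projectivity; see~\cite{Kn}
and~\cite[sections 1 and 2]{Pa08}.

\begin{description}
\item[(Fan)] The underlying cones form the fan $\Sigma$ of a smooth projective
toric variety. Each ray carries at most one colour, and a ray carrying
$\alpha$ is the image of the coroot $\alpha^\vee$ in $N$. The colours of a
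cone are those carried by its rays. The identity of $G/H$ extends to a
morphism $G\times_PX_\Sigma\to X$.
\item[(Slice)] Let $\sigma\in\Sigma$ have rays $u_1,\dots,u_p$, and put
$x_\sigma=\lim_{t\to0}\nu(t)x$ for $\nu$ in the relative interior of $\sigma$.
The normal space to $Gx_\sigma$ at $x_\sigma$ is a direct sum
$V_1\oplus\dots\oplus V_p$, and $u_i(t)$ acts on $V_j$ as the scalar
$t^{\delta_{ij}}$. If $u_j$ has no colour, $V_j$ is a line. Otherwise it is
the standard module of a simple factor, of type $A$ or $C$, of a Levi subgroup
of the stabilizer of $x_\sigma$.
\end{description}

We also use two results on varieties of Picard number one.

\begin{description}
\item[(Pasquier)] See~\cite[theorem 0.1 and section 1.2]{Pa09}. Let $F$ be a
smooth projective horospherical variety of rank $m\ge1$. Then $\rho(F)=1$ if
and only if its fan has $m+1$ rays and every colour is carried by a ray. In
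that case one of the following holds. Either $F$ is the projective space of a
sum of lines and of standard modules of distinct simple factors of type $A$ or
$C$. Or $m=1$, both rays carry colours, and the two closed orbits are
quotients by maximal parabolic subgroups.
\item[(Araujo--Castravet)] See~\cite[theorem 1.1]{AC23}. The non-homogeneous
$2$-Fano horospherical varieties of Picard number one are exactly the
varieties $\IG(2k+1,6k+1)$, $k\ge1$, and Pasquier's variety
$(B_3,\omega_1,\omega_3)$. The latter is the general hyperplane section of the
spinor tenfold.
\end{description}

\subsection{The construction of the fibration}

Suppose first that $X$ has positive rank. Choose a centred collection
$v_0,\dots,v_m$ in $\Sigma$, and let $A'\subset A$ be the subtorus with
lattice $N'$. Let $P'\supset P$ be the parabolic subgroup obtained by adding
the colours carried by the $v_j$ to the simple roots of the Levi subgroup. A
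character of $A/A'$ is a character of $P$ which vanishes on the coroots of
these colours, so it extends to $P'$. This defines a homomorphism
$P'\to A/A'$. Let $H'\supset H$ be its kernel.

Let $X^0\subset X$ be the open $G$-stable subset defined by the cones
$\sigma_k$. These cones map to zero in $N/N'$, and their colours dominate
$G/H'$. Their union is the whole real span of $N'$. By the criteria for the
existence and properness of morphisms of spherical
varieties~\cite[section 4]{Kn}, the projection $G/H\to G/H'$ extends to a
proper morphism
\[
\pi:X^0\to G/H'.
\]
Thus $X^0=G\times_{H'}F$, where the fibre $F$ is smooth and projective.

If $X$ has rank zero, then $X=G/P$. We put $m=0$ and $X^0=X$, and we define
$H'=P'$ by adding any one colour. Then $\pi:G/P\to G/P'$ has fibre $F=P'/P$.

In both cases we write $L'\supset T$ for the Levi subgroup of $P'$, $K$ for
its derived group, and $s$ for the dimension of $A/A'$.

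\subsection{The fibre}

\begin{proposition}\label{pr:fibre}
The fibre $F$ has Picard number one. If $\ch_2(X)$ is positive, then one of
the following holds.
\begin{enumerate}
\item[(a)] $m=0$ and $F=P'/P$.
\item[(b)] $F$ is a projective space, and $P'/P$ is a point or a product of
projective spaces.
\item[(c)] $m=1$, and $F$ has two closed $K$-orbits $Z_0,Z_1$, where
$Z_k=Kx_{\sigma_k}$. Each is the quotient of $K$ by a maximal parabolic
subgroup. The normal bundle $\NN_k$ of $Z_k$ in $F$ is an irreducible
homogeneous bundle, and has nonnegative degree on every curve.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $m\ge1$. The dense subset $H'/H\subset F$ is an $A'$-bundle over
$P'/P$, so $F$ is horospherical under $K\times A'$. Its rays are the $v_j$,
and by the choice of $P'$ all its colours are carried by rays. Hence
$\rho(F)=1$. Pasquier's alternative and the slice property give (b) or (c),
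apart from the sign of the degree of $\NN_k$.

The normal bundle of $F$ in $X$ is trivial, so $\ch_2(F)$ is positive. Being
rational with Picard number one, $F$ is Fano. If $F$ is homogeneous, then
$\NN_k$ is a quotient of the globally generated bundle $T_F|_{Z_k}$, and we
are done.

Otherwise $F$ is one of the varieties found by Araujo and Castravet. The ample
generator of its Picard group restricts to the ample generators on the $Z_k$.
So the degree of $\NN_k$ on a line is the Fano index of $F$ minus that of
$Z_k$. The indices are as follows (see~\cite{GPPS}):
\[
\begin{array}{c|c|c|c}
F&\text{index}&\text{closed orbits}&\text{indices}\\\hline
(B_3,\omega_1,\omega_3)&7&Q^5,\ Q^6&5,\ 6\\
\IG(p,2n+1)&2n+2-p&\IG(p,2n),\ \IG(p-1,2n)&2n+1-p,\ 2n+2-p
\end{array}
\]
In each case the difference is nonnegative.
\end{proof}

\section{The Picard number of a horospherical variety}\label{sec:pic}

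\begin{proof}[Proof of theorem~A]
Suppose that $\ch_2(X)$ is positive and that $\rho(X)\ge2$. Then $F\ne X$, so
$G/H'$ has positive dimension. We obtain a contradiction in each of three
cases. They cover all possibilities, since alternative (a) of
proposition~\ref{pr:fibre} occurs only when $s=0$.

\medskip
\noindent\textit{1. The case $s=0$.}
Here $H'=P'$ and $X=G\times_{P'}F$. Choose a simple root $\beta$ which is not
a root of $L'$, and let $C\subset G/P'$ be its Schubert line. The unipotent
radical of $P'$ is normal in $P'$ and lies in $H$, so it acts trivially on
$F$. Hence $\pi^{-1}(C)$ is the $F$-bundle associated to
$\C^2\setminus0\to\PP^1$ by the one-parameter subgroup $\beta^\vee$, up to
sign.

In alternative (b), $\pi^{-1}(C)$ is a projective bundle over $\PP^1$. It is
therefore toric, and its normal bundle is pulled back from $C$. This
contradicts proposition~\ref{pr:toric}.

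In the other alternatives we average over the Weyl group $W'$ of $L'$. A
$T$-stable curve $\ell\subset F$ sweeps out a surface
$S_\ell\subset\pi^{-1}(C)$. Using equivariant cohomology, put
\[
\eta(\ell)=\int_\ell\ch_2^T(T_F)\in H^2_T(\mathrm{pt};\Q),
\]
which is a linear function on one-parameter subgroups of $T$. Bundles pulled
back from $C$ contribute nothing to $\ch_2$. So, for a choice of sign
$\mu=\pm\beta^\vee$ independent of $\ell$,
\[
\int_{S_\ell}\ch_2(X)=\langle\eta(\ell),\mu\rangle .
\]
Since $\eta(w\ell)=w\eta(\ell)$ for $w\in W'$, positivity implies
\begin{equation}\label{eq:avg}
\langle\eta(\ell),\nu\rangle>0\quad\text{for every $\ell$, where }
\nu=\sum_{w\in W'}w\mu .
\end{equation}
The subgroup $\nu$ is central in $L'$, so it acts on $F$ through its image in
$A$.

In alternative (a) this action is trivial, and
$\langle\eta(\ell),\nu\rangle=0$. In alternative (c), $\nu$ acts as $cv_1$ for
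some integer $c$. It fixes $Z_0$ and $Z_1$ pointwise, and acts on $\NN_0$ and
$\NN_1$ with weights $c$ and $-c$. For Schubert lines $\ell_k\subset Z_k$ we
get
\[
\langle\eta(\ell_0),\nu\rangle=c\deg(\NN_0|_{\ell_0}),\qquad
\langle\eta(\ell_1),\nu\rangle=-c\deg(\NN_1|_{\ell_1}).
\]
Both degrees are nonnegative, so these two numbers cannot both be positive.
Each alternative contradicts~\eqref{eq:avg}.

\medskip
\noindent\textit{2. The case $s\ge1$, alternative (b).}
We show that the closure $Y$ of $P'x=L'x$ is a toric submanifold to which
proposition~\ref{pr:toric} applies.

Choose a central one-parameter subgroup $\mu$ of $L'$ which is positive on
every root of the unipotent radical of $P'$. Let $\bar\mu$ be its image in
$A$. The automorphisms $\mu(t)\bar\mu(t)^{-1}$ of $X$ fix $L'x$ pointwise.
They have no zero weight on its normal space at $x$, which is
$\operatorname{Lie}G/\operatorname{Lie}P'$. So $Y$ is a component of their
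fixed locus, and is smooth.

The variety $P'/H$ is a principal $A$-bundle over $P'/P$, a product of
projective spaces. Line bundles on a toric variety can be linearized, so a
torus $\TT\supset A$ acts on $P'/H$ with a dense orbit. This action extends to
the associated bundle $P'\times_PX_\Sigma$, which maps birationally onto $Y$.
By Blanchard's lemma~\cite[proposition 4.2.1]{BSU}, an action of a connected
group descends along a proper birational morphism to a normal variety. Hence
$Y$ is toric under $\TT$.

Write $A=A'\times A''$. The map $P'/H\to A/A'\cong A''$ is given by invertible
functions, so it is equivariant for a homomorphism $\TT\to A''$. The kernel is
a subtorus complementary to $A''$, and it preserves $F$. Therefore
\[
Y\cap X^0=\pi^{-1}(P'/H')\cong F\times A''
\]
is an open toric subset of $Y$. Since $F$ is a projective space, its rays form
a centred collection in the fan of $Y$. Over this open subset the normal
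bundle of $Y$ is pulled back from $P'/H'$, so it is trivial on each copy of
$F$. This contradicts proposition~\ref{pr:toric}.

\medskip
\noindent\textit{3. The case $s\ge1$, alternative (c).}
Choose $\lambda\in N$ whose image in $N/N'$ is primitive. Let
$\{k,l\}=\{0,1\}$, so that $\sigma_k$ is the ray $v_l$. Let
$\gamma_k:\PP^1\to X$ extend $t\mapsto\lambda(t)x_{\sigma_k}$. The stabilizer
of $x_{\sigma_k}$ in $K$ fixes $\gamma_k$ pointwise, because $A$ commutes with
$K$. We obtain a $K$-equivariant morphism
\[
g_k:Z_k\times\PP^1\to X,\qquad (hx_{\sigma_k},t)\mapsto h\gamma_k(t),
\]
which is injective on $Z_k\times\C^*$. On each slice $Z_k\times\{t\}$ it is
constant or an embedding, since the stabilizer is a maximal parabolic. The
degree of an ample line bundle is the same on all slices, so every slice is
embedded.

The subgroup $v_l$ fixes the image of $g_k$ pointwise. By the slice property,
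its weights split the tangent bundle as
\[
g_k^*T_X=E^0\oplus E^1 .
\]
The pullback of $T_{Z_k}$ is a subbundle of $E^0$. On a general slice the
quotient is the restriction of the normal bundle of a fibre of $\pi$, and so
is trivial. Fix a line $\ell_k\subset Z_k$. The pullback of $T_{Z_k}$
contributes nothing on $\ell_k\times\PP^1$, and
proposition~\ref{pr:ruled}(1) gives
\[
\int_{\ell_k\times\PP^1}\ch_2(E^0)\le0 .
\]

The bundle $E^1$ is $K$-equivariant, and restricts to the irreducible bundle
$\NN_k$ on general slices. The unipotent radical of the stabilizer acts
trivially on its fibres along $\gamma_k$, since it does so on the general
ones. Schur's lemma for the Levi subgroup then gives
$E^1\cong\NN_k\boxtimes\OO(d_k)$ for some integer $d_k$. Hence
\begin{equation}\label{eq:ed}
0<\int_{\ell_k\times\PP^1}g_k^*\ch_2(X)\le d_k\deg(\NN_k|_{\ell_k}).
\end{equation}
The degree is nonnegative, so both $d_0$ and $d_1$ are positive.

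We now compute $d_k$ from the fan. In the notation of~\eqref{eq:w},
$\gamma_k(0)=x_{\tau_k+\sigma_k}$. The fibre of $E^1$ there is the summand of
the normal space which belongs to $v_l$. By the slice property, $\lambda$ acts
on it with the single weight $w_{kl}(\lambda)$. Similarly the weight at
$\gamma_k(\infty)$ is $-w_{kl}(-\lambda)$. Thus
\[
d_k=w_{kl}(\lambda)+w_{kl}(-\lambda).
\]
Lemma~\ref{le:fan} gives $d_0+d_1\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem~B]
By theorem~A, such a variety has Picard number one. It is rational, and hence
Fano. Either it is a rational homogeneous space, or the theorem of Araujo and
Castravet applies. Conversely, the listed varieties are horospherical and
$2$-Fano. Finally, a smooth projective toric variety of Picard number one is a
projective space.
\end{proof}

\section{The formula for group compactifications}\label{sec:grp}

\subsection{The local structure}

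Let $X$ be a compactification of $G$. We recall the following facts
from~\cite{Ti}. Each closed orbit has the form $G/P\times G/P^-$, for opposite
parabolic subgroups $P\supset U$ and $P^-$ with common Levi subgroup
$L\supset T$. Its base point $y$ has an open neighbourhood
\[
R_u(P^-)\times R_u(P)\times M,
\]
where $M$ is an affine $L\times L$-equivariant embedding of $L$. Smoothness of
$X$ implies that
\[
L\cong GL_{k_1}\times\dots\times GL_{k_p},\qquad
M\cong\Mat_{k_1}\times\dots\times\Mat_{k_p},
\]
with $y$ the origin. The boundary divisors through $y$ are defined by the $p$
determinants $\delta_1,\dots,\delta_p$. When $y$ is fixed we number these
divisors $B_1,\dots,B_p$.

Every $T\times T$-fixed point lies in a closed orbit. For regular
compactifications this is in~\cite{Br}. In general $X$ is dominated by a
regular compactification, and fixed points lift by Borel's fixed point
theorem.

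\subsection{The proof of theorem~C}

\begin{proof}
\textit{1. The formula.}
We restrict the equivariant class $2\ch_2(X)-\sum B_j^2$ to the fixed points
of $T\times T$. Primes will denote characters of the second factor. The
tangent weights at $y$ are, up to sign, the positive roots $\alpha$ outside
$L$, their copies $\alpha'$, and the weights $t_a-t'_c$ of the matrix entries.
Here the $t_a$ are the diagonal characters of one factor $GL_k$ of $L$. For
each factor,
\[
\sum_{a,c}(t_a-t'_c)^2=\sum_{a<c}(t_a-t_c)^2+\sum_{a<c}(t'_a-t'_c)^2
+\Big(\sum_a t_a-\sum_a t'_a\Big)^2 .
\]
The first two sums on the right supply the squares of the positive roots of
$L$. The last term is the restriction of the square of the corresponding
boundary divisor. So our class restricts at $y$ to
\[
\sum_{\alpha>0}(\alpha^2+\alpha'^2),
\]
where the sum is over all the positive roots of $G$.

This polynomial is independent of $y$, and is invariant under the Weyl group
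of $G\times G$. It is therefore the restriction at every fixed point.
Restriction to the fixed points is injective in rational equivariant
cohomology, so the class is pulled back from $H^4_{T\times T}(\mathrm{pt})$.
It thus vanishes in ordinary cohomology.

\medskip
\noindent\textit{2. Curves in a closed orbit.}
Now let $G$ be semisimple. Let $z_i$ be the one-parameter subgroup of scalar
matrices in $GL_{k_i}$, so that
$\langle\delta_j,z_i\rangle=k_i$ if $i=j$, and is zero otherwise. We claim
that $-z_i$ is dominant.

Take $\nu=\sum c_iz_i$ with positive integers $c_i$, so that $\nu(t)\to y$ as
$t\to0$. If $u$ belongs to the root subgroup of a root $\alpha$ with
$\langle\alpha,\nu\rangle<0$, then $\nu(t)^{-1}u\nu(t)\to1$. Letting $t\to0$
in
\[
u\,\nu(t)=\nu(t)\cdot\big(\nu(t)^{-1}u\,\nu(t)\big)
\]
gives $uy=y$, so $u\in P$. Since $\nu$ is central in $L$, it follows that
$-\nu$ is dominant. The claim follows by passing to a limit in the ratios of
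the $c_i$.

As $G$ is semisimple, we can therefore write
$-z_i=\sum n_{i\alpha}\alpha^\vee$, summed over the simple roots, with
rational coefficients $n_{i\alpha}\ge0$. For each simple root $\alpha$ outside
$L$, let $C_\alpha\subset G/P$ and $C'_\alpha\subset G/P^-$ be the Schubert
lines through the base points. Both have degree
$-\langle\delta_j,\alpha^\vee\rangle$ on $B_j$ for $j\le p$, and both miss the
other boundary divisors. Summing over these roots, put
\[
\Gamma_i=\sum n_{i\alpha}C_\alpha,\qquad
\Gamma'_i=\sum n_{i\alpha}C'_\alpha .
\]
The $\delta_j$ vanish on the coroots of $L$. Hence these effective cycles have
degree $k_i$ on $B_i$, and degree zero on every other boundary divisor.

\medskip
\noindent\textit{3. The Picard number.}
If $p\ge2$, then $\Gamma_1\times\Gamma'_2$ is a nonzero effective $2$-cycle in
the closed orbit. By the formula,
\[
\int_{\Gamma_1\times\Gamma_2'}\ch_2(X)
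=\sum_j(B_j\cdot\Gamma_1)(B_j\cdot\Gamma'_2)=0 .
\]
So if $\ch_2(X)$ is positive, each closed orbit lies on only one boundary
divisor. A nonempty intersection of two boundary divisors would contain a
closed orbit, so the $B_j$ are pairwise disjoint. But their union is
connected, being the complement of an affine open subset of a projective
manifold of dimension at least two. Hence there is just one boundary divisor.
The Picard group of $G$ is finite, and so $\rho(X)=1$.

Conversely, if $\rho(X)=1$ then the boundary divisors are ample, and the
formula shows that $\ch_2(X)$ is positive. Since $X$ is rational, it is Fano.
\end{proof}

\section{Generalizations}\label{sec:gen}

The last paragraph applies to any connected reductive group: every
compactification of Picard number one and dimension at least two is $2$-Fano.
In the other direction we used semisimplicity, to write $-z_i$ in terms of
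coroots. We can drop this assumption for \textbf{regular} compactifications,
those for which $L=T$ at every closed orbit.

\begin{theoremCp}[Regular compactifications]
Let $X$ be a regular compactification of a connected reductive group of
dimension at least two. If $\ch_2(X)$ is positive, then $\rho(X)=1$.
\end{theoremCp}

\begin{proof}
The closure $\overline T\subset X$ is a smooth projective toric variety. It is
covered by the Weyl group translates of the slices $M\cong\C^r$, where
$r=\dim T$, and the Weyl group permutes its maximal cones freely~\cite{Br,Ti}.
By the local structure, each $B_j$ meets $\overline T$ in a reduced union of
pairwise disjoint toric divisors, and each toric divisor occurs once.
Theorem~C gives $\ch_2(X)|_{\overline T}=\ch_2(\overline T)$. Hence
$\overline T=\PP^r$, by theorem~A if $r\ge2$.

A reflection preserving the fan of $\PP^r$ is a transposition of its rays, and
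it fixes a maximal cone unless $r=1$. So either $G=T$ and $X=\PP^r$, or $G$ is
semisimple of rank one and theorem~C applies.
\end{proof}

Our arguments leave open the non-regular compactifications of groups with a
positive-dimensional centre, and spherical varieties in general.

\section{Example: A bundle of odd symplectic Grassmannians}\label{sec:ex}

This example shows that the degenerate case of~\eqref{eq:avg} does occur, and
that the proof of theorem~A must sometimes use surfaces inside a closed orbit.

Fix an odd number $p\ge3$ and an integer $q\ge p-1$. Let $V$ be a symplectic
vector space of dimension $3p-3$. On $\PP^q$, consider the bundle
$E=(V\otimes\OO)\oplus\OO(1)$, with the skew form whose kernel is $\OO(1)$.
Let $X\to\PP^q$ be the bundle of isotropic $p$-planes in $E$. Its fibre is
$\IG(p,3p-2)$, its Picard number is two, and it is horospherical under
$Sp(V)\times SL_{q+1}\times\C^*$. The planes which contain the kernel form a
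closed orbit
\[
Z\cong\IG(p-1,3p-3)\times\PP^q,
\]
of codimension $p-1$.

\begin{proposition}
The manifold $X$ is Fano. The class $\ch_2(X)$ is nonnegative on every
surface, and positive on every irreducible surface not contained in $Z$. It
vanishes on the product of any two curves in the two factors of $Z$.
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the tautological subbundle, and let $h$ be the hyperplane
class of $\PP^q$. Let $s_1$ and $s_2$ be the sum and the sum of squares of the
Chern roots of $\mathcal S^*$. In $K$-theory the vertical tangent bundle is
\[
\mathcal S^*\otimes E-\mathcal S^*\otimes\mathcal S-\Lambda^2\mathcal S^* .
\]
Twice its second Chern character is
\[
\big((3p-2)s_2+2hs_1+ph^2\big)-\big(2ps_2-2s_1^2\big)
-\big((p-2)s_2+s_1^2\big)=(s_1+h)^2+(p-1)h^2 .
\]
Setting $D=s_1+h$ and adding the contribution of the base, we find
\[
2\ch_2(X)=D^2+(p+q)h^2,\qquad -K_X=(2p-1)D+(q+2-p)h .
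\]
The line bundle with class $D$ is a quotient of
\[
\Lambda^pE^*\otimes\OO(1)=\big(\Lambda^pV^*\otimes\OO(1)\big)
\oplus\big(\Lambda^{p-1}V^*\otimes\OO\big).
\]
It is therefore globally generated, and it is very ample on the fibres. Thus
$-K_X$ is ample, and $\ch_2(X)$ is nonnegative on surfaces.

Outside $Z$ the Pl\"ucker coordinates in the first summand do not all vanish.
The morphism defined by $D$ then determines the point of $\PP^q$, and so is
injective on $X\setminus Z$. Hence $D^2$ is positive on every irreducible
surface not contained in $Z$. On $Z$, the classes $D$ and $h$ are pulled back
from the first and second factors respectively, which proves the last
statement.
\end{proof}

\end{document}
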